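\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Assumption}[equation]{Assumption}
\newtheorem{Lemma}[equation]{Lemma}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\B}{\mathscr B}
\newcommand{\Hk}{\mathscr H}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\bu}{\mathbf u}
\newcommand{\Dfn}{\mathcal D_{f,n}}
\newcommand{\Nrf}{\mathbb N_r^{f,n}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Std}{\mathscr T^{std}}

\title{A short proof of the cellularity of cyclotomic BMW algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rui and Xu that the cyclotomic
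BMW algebras $\B_{2p+1,n}$ with $\bu$-admissible parameters are free
and cellular. An action on tensor space replaces the seminormal
representations, and an identity on three strands replaces the
straightening computations. We also recover the classification of the
irreducible modules over a field.
\end{abstract}
\maketitle

\section{Introduction}

Fix positive integers $r$ and $n$. The cyclotomic BMW algebra
$\B_{r,n}$ of H\"aring-Oldenburg~\cite{HO} is obtained from the affine
BMW algebra by making the affine generator satisfy a polynomial of
degree $r$. For odd $r$ and $\bu$-admissible parameters in a
commutative ring, Rui and Xu~\cite{RX} proved that $\B_{r,n}$ is free
of rank $r^n(2n-1)!!$, with an explicit cellular basis. Following
Ariki, Mathas and Rui~\cite{AMR}, they bound the rank from below by
constructing all the seminormal representations. They bound it from
above by a long sequence of straightening lemmas.

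Several other proofs of freeness or cellularity are known. Goodman and
Hauschild Mosley~\cite{GH} and Goodman~\cite{G} use tangles in the
solid torus and the Jones basic construction. Wilcox and
Yu~\cite{WY1,WY2} find a spanning set by direct calculation, and prove
its independence with a Markov trace coming from tangles. Rui and
Si~\cite{RS} combine Yu's spanning set with the seminormal
representations. Goodman and Graber~\cite{GG} avoid the spanning
calculation, but they need the generic semisimple structure of
$\B_{r,n}$ and a theorem of Mathas on induced Specht modules. Gao, Rui
and Song~\cite{GRS} use parabolic category $\mathcal O$ for quantum
groups. These papers allow even $r$, and \cite{WY1,WY2} allow more
general ground rings. We stay in the setting of \cite{RX}.

In this paper we prove the theorem of \cite{RX} directly from the
defining relations. The proof quotes two results: the orthogonal
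$R$-matrix satisfies the ordinary BMW relations, and the Ariki--Koike
algebra has a Murphy basis. It needs no skein theory, no
semisimplicity, and no basis theorem for ordinary or affine BMW
algebras.

For the lower bound we let $\B_{r,n}$ act on $V^{\otimes n}$, where $V$
is an orthogonal space cut into $r$ blocks. The operator $X_1$ is given
by the formula which Sakamoto and Shoji~\cite{SS}, extending
\cite{ATY}, used for Ariki--Koike algebras; we apply it to the
orthogonal $R$-matrix. At $q=1$ the image contains $r^n(2n-1)!!$
coloured Brauer diagrams, whose independence is immediate. The
comparison with a Brauer-type algebra is also a step in \cite{WY1}.
Actions of affine and cyclotomic BMW algebras by $R$-matrices appear in
\cite{OR}, and they are used to prove independence in \cite{GRS}.

For the upper bound we prove one identity on three adjacent strands,
Lemma~\ref{three}. It gives a normal form for one horizontal arc, and
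together with its mirror image it puts several arcs in order. The
exponents of the $X_j$ are left unbounded until the end, when a degree
argument brings them all into the required range at once.

One point in the statement needs care. As noted in \cite{WY1}, the
basis of \cite{RX} satisfies the involution axiom of \cite{GL} only
modulo higher terms. Theorem~\ref{main} proves cellularity in this
sense for that basis. It also shows that the axiom holds exactly after
a suitable choice of lifts of the Murphy elements, so that $\B_{r,n}$
is cellular in the original sense. Cellularity in that sense is due to
Wilcox and Yu~\cite{WY2}.

The paper is arranged as follows. Section~2 contains the definitions.
In section~3 we show that $\bu$-admissibility makes one family of
relations automatic. In section~4 we construct the tensor
representations. In section~5 we find the spanning set and prove the
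main theorem. The irreducible modules are classified in section~6.

\section{Cyclotomic BMW algebras}

From now on $r=2p+1$. The ground ring $R$ is commutative and contains
units $q,\varrho,u_1,\dots,u_r$ such that $\delta=q-q^{-1}$ is a unit.
It also contains a family $\Omega=\{\omega_a\mid a\in\mathbb Z\}$ with
$\omega_0=1-\delta^{-1}(\varrho-\varrho^{-1})$.

\begin{Defn}\label{rel}
The \textsf{cyclotomic BMW algebra} $\B_{r,n}$ is the $R$-algebra with
generators $T_i,E_i$ $(1\le i<n)$, invertible generators $X_j$
$(1\le j\le n)$, and relations
\begin{enumerate}
\item $T_i^2=1+\delta T_i-\delta\varrho E_i$,\quad
      $E_iT_i=T_iE_i=\varrho E_i$,\quad $E_i^2=\omega_0E_i$;
\item $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$, and $T_iT_j=T_jT_i$ if $|i-j|>1$;
\item $E_{i+1}E_i=E_{i+1}T_iT_{i+1}=T_iT_{i+1}E_i$,\quad
      $E_iE_{i\pm1}E_i=E_i$;
\item $X_iX_j=X_jX_i$, and $T_iX_j=X_jT_i$ if $j\ne i,i+1$;
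\item $X_{i+1}=T_iX_iT_i$;
\item $E_iX_iX_{i+1}=E_i=X_iX_{i+1}E_i$;
\item $E_1X_1^aE_1=\omega_aE_1$ for $a\in\mathbb Z$;
\item $(X_1-u_1)\cdots(X_1-u_r)=0$.
\end{enumerate}
We put $\B_{r,0}=R$.
\end{Defn}

By (a), $E_i$ is a polynomial in $T_i$, and
\begin{equation}\label{inv}
T_i^{-1}=T_i+\delta(E_i-1).
\end{equation}
So (e) is equivalent to each of the two skein relations which take its
place in \cite{RX}. By (d) and (e), $X_iX_{i+1}$ commutes with $T_i$,
and hence with $E_i$.

\begin{Lemma}\label{tangle}
If $|i-j|=1$ and $\varepsilon=\pm1$, then (a)--(c) imply
$$E_iE_j=E_iT_j^\varepsilon T_i^\varepsilon
=T_j^\varepsilon T_i^\varepsilon E_j,
\qquad E_iT_j^\varepsilon E_i=\varrho^{-\varepsilon}E_i.$$
\end{Lemma}

\begin{proof}
Conjugation by $T_iT_jT_i$ exchanges $T_i$ with $T_j$, and so $E_i$
with $E_j$. Thus (c) gives the first formula for $\varepsilon=1$. Then
$E_iE_jT_iT_j=E_i$ and $T_iT_jE_iE_j=E_j$, which is the case
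$\varepsilon=-1$. For the second formula, multiply the first on the
right by $E_i$.
\end{proof}

Consequently $\B_{r,n}$ has an anti-involution $*$ fixing all the
generators.

The group $\Sym_n$ acts on $\{1,\dots,n\}$ from the right, and
$s_i=(i,i+1)$. Put $T_w=T_{i_1}\cdots T_{i_k}$ for a reduced expression
$w=s_{i_1}\cdots s_{i_k}$. To \textsf{factor $w$ along} an interval $I$
is to write $w=vw'$, where $v$ lies in the symmetric group $\Sym_I$ of
$I$ and $w'$ is increasing on $I$. Then $T_{v'}T_{w'}=T_{v'w'}$ for all
$v'\in\Sym_I$.

\begin{Defn}[\cite{GL}]\label{cell}
Let $A$ be an $R$-algebra with an anti-involution $*$, and let
$(\Lambda,\unrhd)$ be a poset. An $R$-basis
$\{C^\lambda_{\fs\ft}\mid\lambda\in\Lambda,\ \fs,\ft\in T(\lambda)\}$
of $A$ is \textsf{cellular} if
\begin{enumerate}
\item $C^\lambda_{\fs\ft}\,a\equiv
\sum_{\ft'}r_{\ft\ft'}(a)C^\lambda_{\fs\ft'}\pmod{A^{\rhd\lambda}}$
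for $a\in A$, with $r_{\ft\ft'}(a)\in R$ independent of $\fs$;
\item $(C^\lambda_{\fs\ft})^*=C^\lambda_{\ft\fs}$.
\end{enumerate}
Here $A^{\rhd\lambda}$ is the span of the basis elements with label
$\mu\rhd\lambda$.
\end{Defn}

Setting all $E_i=0$ in Definition~\ref{rel} gives the presentation of
the Ariki--Koike algebra $\Hk_{r,n}$ of \cite{AK}. By (c), the kernel
of $\B_{r,n}\to\Hk_{r,n}$ is generated by any one of the $E_i$; it is
zero if $n\le1$.

Let $\Lambda_r^+(n)$ be the set of $r$-partitions of $n$, ordered by
dominance. For $\lambda\in\Lambda_r^+(n)$ let $\Std(\lambda)$ be the
set of standard $\lambda$-tableaux. Let $\ft^\lambda$ be the tableau
filled in order along the rows, let $\Sym_\lambda$ be its row
stabilizer, and define $d(\ft)\in\Sym_n$ by $\ft=\ft^\lambda d(\ft)$.
With $a_s=|\lambda^{(1)}|+\dots+|\lambda^{(s)}|$, let $\fm_\lambda$ be
the image in $\Hk_{r,n}$ of
\begin{equation}\label{murphy}
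\prod_{s=2}^r\prod_{i=1}^{a_{s-1}}(X_i-u_s)
\sum_{w\in\Sym_\lambda}q^{\ell(w)}T_w .
\end{equation}
(The factor $q^{\ell(w)}$ is required by the normalization of $T_i$.
It is left out in \cite{RX} and restored in \cite{RS}.)

\begin{Theorem}[\cite{DJM}]\label{DJM}
The $r^nn!$ elements $\fm_{\fs\ft}=T_{d(\fs)}^*\fm_\lambda T_{d(\ft)}$,
for $\lambda\in\Lambda_r^+(n)$ and $\fs,\ft\in\Std(\lambda)$, form a
cellular basis of $\Hk_{r,n}$.
\end{Theorem}

\section{$\bu$-admissible conditions}

For an indeterminate $y$, put
$$W(y)=\frac{y^2}{y^2-1}-\delta^{-1}\varrho+
\Big(\delta^{-1}\varrho\,u_1\cdots u_r+\frac y{y^2-1}\Big)
\prod_{l=1}^r\frac{u_ly-1}{y-u_l}.$$
This can be expanded over $R$ in powers of $y^{-1}$, and also in powers
of $y$. The next definition is that of \cite{RX} for odd $r$, with the
formulae for the $\omega_a$ collected into generating series.

\begin{Defn}\label{adm}
$\Omega\cup\{\varrho\}$ is \textsf{$\bu$-admissible} if
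$\varrho^{-1}=\alpha u_1\cdots u_r$ with $\alpha\in\{1,-1\}$, and the
two expansions of $W(y)$ are $\sum_{a\ge0}\omega_ay^{-a}$ and
$-\sum_{a\ge1}\omega_{-a}y^a$.
\end{Defn}

This is consistent, since the condition on $\varrho$ gives $W(0)=0$ and
$W(\infty)=1-\delta^{-1}(\varrho-\varrho^{-1})$. We assume
$\bu$-admissibility in the rest of the paper. Thus $\alpha$, $q$ and
the $u_i$ determine all the parameters.

The following lemma is an operator form of the calculation which
determines the irreducible two-strand modules in \cite{AMR,RX}.

\begin{Lemma}\label{auto}
Let $R$ be a field in which the $u_i$ are distinct and $u_iu_j\ne1$ for
all $i,j$. Let $T_1,E_1,X_1,X_2$ be operators on a vector space $U$
which satisfy the relations of $\B_{r,2}$, except possibly (g). Let
$\Pi_j$ be the projection onto the $u_j$-eigenspace of $X_1$ along the
others. If each $\Pi_j$ is injective on $E_1U$, then (g) holds.
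\end{Lemma}

\begin{proof}
As $r$ is odd, the product in $W(y)$ equals $-1$ at $y=1$ and $1$ at
$y=-1$. So $W$ has no pole at $\pm1$. It is finite at $\infty$ and
vanishes at $0$. Hence $W(y)=\sum_i\gamma_i\,y/(y-u_i)$ for some
$\gamma_i\in R$, and $\omega_a=\sum_i\gamma_iu_i^a$ for all
$a\in\mathbb Z$.

Let $\Gamma_i$ be the restriction of $E_1\Pi_i$ to $E_1U$. It is enough
to prove that $\Gamma_i=\gamma_i$. Put
$\Gamma(y)=\sum_i\Gamma_i\,y/(y-u_i)$. Take $y=u_j^{-1}$, $\xi\in E_1U$
and $\eta=(y-X_1)^{-1}\xi$. By (e) and \eqref{inv},
$$\varrho\xi=T_1(y-X_1)\eta=(y-X_2)T_1\eta-\delta X_2(E_1-1)\eta .$$
The operator $X_1X_2$ commutes with $T_1,E_1,X_1$ and fixes $\xi$, so we
may replace $X_2$ by $X_1^{-1}$ here. Since $\Pi_jX_1^{-1}=y\Pi_j$, we
get
$$\varrho\,\Pi_j\xi=-\delta\,\Pi_j\Big(\Gamma(y)-\frac y{y-u_j}\Big)\xi .$$
By injectivity, $\Gamma(y)=y^2/(y^2-1)-\delta^{-1}\varrho=W(y)$ at each
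of the $r$ points $y=u_j^{-1}$. But
$y^{-1}(\Gamma(y)-W(y))\prod_i(y-u_i)$ is a polynomial of degree less
than $r$. So it is zero, and $\Gamma_i=\gamma_i$.
\end{proof}

\section{The tensor representations of $\B_{r,n}(\bu)$}

In this section we rename $u_1,\dots,u_r$ as $u_{-p},\dots,u_p$ and use
the following parameters.

\begin{Assumption}\label{par}
$N_0,\dots,N_p\ge2n$ are even integers, and $N=N_0+2(N_1+\dots+N_p)$.
The ground ring is the field $F=\mathbb Q(\zeta_1,\dots,\zeta_p,q)$ of
rational functions, $\alpha=\pm1$, and
$$u_0=\alpha q^{N_0-1},\qquad u_{\pm a}=\zeta_a^{\pm1}q^{N_a}\quad(1\le a\le p).$$
Thus $\varrho=q^{1-N}$, the $u_a$ are distinct, and $u_au_b\ne1$ for
all $a,b$.
\end{Assumption}

The aim of the section is the following bound.

\begin{Theorem}\label{lower}
Under Assumption~\ref{par}, $\dim_F\B_{r,n}\ge r^n(2n-1)!!$.
\end{Theorem}

Let $V$ have basis $v_1,\dots,v_N$. Put $j'=N+1-j$ and
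$$(\nu_1,\dots,\nu_N)=(1-\tfrac N2,\dots,-1,0,0,1,\dots,\tfrac N2-1).$$
We write $[\,\cdot\,]$ for $1$ or $0$ according as the enclosed
statement is true or false. Define a vector, a linear form and two
operators on $V\otimes V$ by
\begin{gather*}
c=\sum_jq^{\nu_j}v_j\otimes v_{j'},\qquad
\varphi(v_j\otimes v_k)=[k=j']\,q^{\nu_j},\qquad E\xi=\varphi(\xi)c,\\
T(v_j\otimes v_k)=q^{[j=k]-[j=k']}v_k\otimes v_j
+\delta[j<k]\,v_j\otimes v_k
-\delta\varphi(v_j\otimes v_k)\sum_{i<k}q^{\nu_i}v_i\otimes v_{i'}.
\end{gather*}
A subscript $i$ on an operator means that it acts on $V^{\otimes n}$
starting at the $i$-th factor. The operator $T$ is the standard
$R$-matrix of $\mathfrak{so}_N$ composed with the flip, and the
following fact is classical.

\begin{Theorem}[{\cite{RTF}; see also \cite[Chapter~8]{KS}}]\label{Rmat}
The operators $T_i,E_i$ satisfy Definition~\ref{rel}(a)--(c) with
$\varrho=q^{1-N}$.
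\end{Theorem}

Cut $v_1,\dots,v_N$ into consecutive blocks of sizes
$N_p,\dots,N_1,N_0,N_1,\dots,N_p$. Call their spans $V_{-p},\dots,V_p$,
and say that $V_a$ has degree $a$. Then $c=\sum_ac_a$ with
$c_a\in V_a\otimes V_{-a}$. Let $K$ act on $V_a$ as $u_a$. For
$\xi\in V_a\otimes V_b$, let $S\xi$ be the component of $T\xi$ in
$V_b\otimes V_a$. The formula for $T$ gives
\begin{equation}\label{TS}
T\xi=S\xi+\delta[a<b]\,\xi-\delta\varphi(\xi)\sum_{e<b}c_e,
\qquad\text{so}\qquad
(T-S)\xi\in\bigoplus_{e>0}V_{b-e}\otimes V_{a+e}.
\end{equation}

\begin{Lemma}\label{mixed}
On $V^{\otimes3}$ we have
$$S_1S_2T_1=T_2S_1S_2,\quad S_1S_2E_1=E_2E_1,\quad
S_2S_1T_2=T_1S_2S_1,\quad S_2S_1S_2=S_1S_2S_1.$$
\end{Lemma}

\begin{proof}
For an operator $G$, let $G'$ be the sum of those blocks of $G$ in
which the first output factor has the same degree as the third input
factor. By \eqref{TS}, $(T_1T_2)'=(S_1T_2)'=(T_1S_2)'=S_1S_2$. The map
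$G\mapsto G'$ commutes with right multiplication by $T_1,S_1,E_1$ and
with left multiplication by $T_2,S_2$. It fixes $E_2E_1$, which sends
$\xi\otimes v$ to $\varphi(\xi)\,v\otimes c$. Applying it to
$T_1T_2T_1=T_2T_1T_2$ and $T_1T_2E_1=E_2E_1$ gives the first two
identities. The third is proved like the first, by comparing the third
output factor with the first input factor. Applying $G\mapsto G'$ to
the third gives the fourth.
\end{proof}

\begin{Lemma}\label{twist}
The operator $Z=S^2(K\otimes K)$ commutes with $T$, and $ZE=E$.
\end{Lemma}

\begin{proof}
Let $C$ be the span of the $c_a$, and let $L_{ab}$ be the kernel of
$\varphi$ on $V_a\otimes V_b$. Since $\varphi(c_a)\ne0$, we have
$V\otimes V=C\oplus\bigoplus_{a,b}L_{ab}$.

Put $t_a=\sum_{b<a}\dim V_b$. By \eqref{TS}, the component of
$Tc=\varrho c$ in $V_{-a}\otimes V_a$ reads $Sc_a=\sigma_ac_{-a}$, where
$$\sigma_a=\varrho-\delta[a>0]+\delta\sum_{j\le t_a}q^{2\nu_j}
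=\begin{cases}q^{2t_a-N+1},&a\le0,\\ q^{2t_a-N-1},&a>0.\end{cases}$$
As $t_a+t_{-a}=N-\dim V_a$, this gives
$\sigma_a\sigma_{-a}u_au_{-a}=1$. So $C$ is stable under $T$, and $Z=1$
on $C$. In particular $ZE=E$.

On $L_{ab}$ we have $E=0$ and $T=S+\delta[a<b]$. Since
$\varphi T=\varrho\varphi$, it follows that $SL_{ab}\subseteq L_{ba}$.
So $L_{ab}+L_{ba}$ is stable under $T$. On $L_{aa}$ we have
$Z=u_a^2T^2$. If $a<b$, then $S=T-\delta=T^{-1}$ on $L_{ab}$ and $S=T$
on $L_{ba}$, so $Z$ is the scalar $u_au_b$ on $L_{ab}+L_{ba}$. In each
case $Z$ commutes with $T$.
\end{proof}

Following \cite{SS}, we define operators on $V^{\otimes n}$ by
$$\tau=T_{n-1}\cdots T_1,\qquad \pi=S_{n-1}\cdots S_1K_1,\qquad
X_1=\tau^{-1}\pi,\qquad X_{i+1}=T_iX_iT_i .$$
Put also $\Pi_a=\prod_{b\ne a}(X_1-u_b)/(u_a-u_b)$. The $u_a$ remain
distinct at $q=1$, so all these matrices are regular at $q=1$. There
$T$ and $S$ become the flip, $X_1$ becomes $K_1$, and $\Pi_a$ becomes
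the projection onto $V_a$ in the first factor.

\begin{Prop}\label{tensor}
The operators $T_i,E_i,X_j$ make $V^{\otimes n}$ a $\B_{r,n}$-module.
\end{Prop}

\begin{proof}
We must check relations (d), (f), (g) and (h).

Put $V_{\ge a}=\bigoplus_{b\ge a}V_b$,
$U_a=V_{\ge a}\otimes V^{\otimes(n-1)}$ and
$U'_a=V^{\otimes(n-1)}\otimes V_{\ge a}$. By \eqref{TS},
$\tau U_a\subseteq U'_a$ and $(\pi-u_a\tau)U_a\subseteq U'_{a+1}$. The
first inclusion is an equality, as the dimensions agree. Hence
$(X_1-u_a)U_a\subseteq U_{a+1}$. This proves (h), and shows that the
$X_j$ are invertible. We may now assume that $n\ge2$.

By Lemma~\ref{mixed}, $\pi T_j=T_{j-1}\pi$ for $j\ge2$. The same holds
for $\tau$, so $X_1$ commutes with $T_2,\dots,T_{n-1}$. Put
$$\beta_T=(T_{n-2}\cdots T_1)(T_{n-1}\cdots T_2)
=(T_{n-2}T_{n-1})\cdots(T_1T_2),$$
and define $\beta_S$ in the same way from $S$. By Theorem~\ref{Rmat}
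and Lemma~\ref{mixed}, both $\beta=\beta_T$ and $\beta=\beta_S$ satisfy
$\beta T_1=T_{n-1}\beta$ and $\beta E_1=E_{n-1}\cdots E_1$. Also
$\beta_SS_1=S_{n-1}\beta_S$ and $K_1S_1=S_1K_2$. We compute $\pi^2$ in
two ways:
\begin{align*}
\pi^2&=\tau X_1\tau X_1=T_{n-1}\beta_TX_1T_1X_1=\beta_TX_2X_1,\\
\pi^2&=S_{n-1}\beta_SK_1S_1K_1=\beta_SZ_1 .
\end{align*}
So $X_2X_1=\beta_T^{-1}\beta_SZ_1$. By Lemma~\ref{twist}, $X_2X_1$
commutes with $T_1$, and $X_2X_1E_1=E_1$. The first statement says that
$T_1X_1T_1X_1=X_1T_1X_1T_1$. Thus $X_1,T_1,\dots,T_{n-1}$ satisfy the
braid relations of type $B$, of which (d) is a standard consequence.

Next, $X_{i+1}X_{i+2}=T_iT_{i+1}X_iX_{i+1}T_{i+1}T_i$. By
Lemma~\ref{tangle} and induction on $i$,
$$X_{i+1}X_{i+2}E_{i+1}=T_iT_{i+1}X_iX_{i+1}E_iE_{i+1}
=T_iT_{i+1}E_iE_{i+1}=E_{i+1}.$$
Since $X_iX_{i+1}$ commutes with $E_i$, this proves (f).

Finally, the image of $E_1$ is $c\otimes V^{\otimes(n-2)}$. The map
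$\xi\mapsto\Pi_a(c\otimes\xi)$ is injective, because at $q=1$ it
becomes $\xi\mapsto c_a\otimes\xi$. So Lemma~\ref{auto} gives (g).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Consider the matrices in the image of $\B_{r,n}$ which are regular at
$q=1$. Their values at $q=1$ form an algebra over
$\mathbb Q(\zeta_1,\dots,\zeta_p)$, and it suffices to find
$r^n(2n-1)!!$ independent elements in it. This algebra contains the
permutations of the factors, the contractions $E_i|_{q=1}$, and the
projection onto any $V_a$ in any factor.

For each of the $(2n-1)!!$ Brauer diagrams on $n$ strands, mark one end
of each strand. Colour the strands by elements of $\{-p,\dots,p\}$. To
the coloured diagram attach the usual operator of the diagram, composed
at each marked end with the projection given by the colour. This
operator lies in our algebra. Its matrix entries are indexed by the
labellings of the $2n$ endpoints by $1,\dots,N$. An entry is $1$ if each
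vertical strand has equal labels, each horizontal strand has labels
$j,j'$, and each marked end has a label in the block of its colour.
Otherwise the entry is $0$.

Since all $N_a\ge2n$, each coloured diagram has such a labelling in
which different strands use different pairs $\{j,j'\}$. This labelling
determines the diagram and its colours, so the corresponding entry
vanishes for every other coloured diagram. Hence the $r^n(2n-1)!!$
operators are independent.
\end{proof}

\section{A cellular basis of $\B_{r,n}(\bu)$ with odd $r$}

We return to an arbitrary ring $R$ with $\bu$-admissible parameters.
For $0\le f\le\lfloor n/2\rfloor$ put
$$m=n-2f,\qquad J=\{m+1,m+3,\dots,n-1\},\qquad E^f=\prod_{j\in J}E_j .$$
Let $\B_{r,n}^f$ be the ideal generated by $E^f$, and put
$\B_{r,n}^f=0$ for $f>n/2$. Let $\B'_{r,m}$ be the image of $\B_{r,m}$
in $\B_{r,n}$. We use the index sets of \cite{RX}. Thus $\Nrf$ consists
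of the $\kappa=(\kappa_j)_{j\in J}\in\mathbb Z^J$ with all
$|\kappa_j|\le p$, and $X^\kappa=\prod_{j\in J}X_j^{\kappa_j}$. The set
$\Dfn$ consists of the $d\in\Sym_n$ such that
$$(i)d<(i+1)d\ \text{ if $i<m$ or $i\in J$},\qquad
(j)d<(j+2)d\ \text{ if $j,j+2\in J$}.$$

\begin{Theorem}\label{span}
$E^f\B_{r,n}=\sum_{\kappa\in\Nrf,\ d\in\Dfn}\B'_{r,m}E^fX^\kappa T_d$.
\end{Theorem}

To keep track of degrees in the proof, we work in the polynomial ring
$\B_{r,n}[z]$, graded by the powers of $z$. We call $zX_j$ and
$zX_j^{-1}$ the \textsf{dots on strand $j$}. Define graded, $*$-stable
$R[z]$-subalgebras as follows:
\begin{itemize}
\item $P_k$ is generated by the dots on strands $1,\dots,k$, and $P=P_n$;
\item $A_k$ is generated by $P_k$ and $T_1,\dots,T_{k-1}$, and $A=A_n$;
\item $B_i$ is generated by $P$ and $T_i$;
\item $Q_i$ is generated by the dots on strands other than $i,i+1$.
\end{itemize}
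A product of subsets means the $R[z]$-span of the products. Note that
$Q_i$ is central in $B_i$. Also $A_k$ is a homomorphic image of the
algebra $A$ attached to $\B_{r,k}$, so the identities proved below for
$A$ apply to each $A_k$.

By Definition~\ref{rel}(f), a dot next to $E_i$ can be moved from
either of the strands $i,i+1$ to the other. Hence
\begin{equation}\label{EP}
E_iP=\sum_{x}\sum_{k\ge0}Q_iE_ix^k,
\end{equation}
where $x$ runs over the two dots on one of these strands, chosen at
will. In the same way, if $|i-j|=1$ then
\begin{equation}\label{EPE}
E_jPE_i=Q_jE_jE_i,\qquad E_jPE_iP=\sum_x\sum_{k\ge0}Q_jE_jE_ix^k,
\end{equation}
where now $x$ runs over the dots on the strand in
$\{i,i+1\}\setminus\{j,j+1\}$.

Let $x$ be a dot on one of the strands $i,i+1$. By
Definition~\ref{rel}(e), there is an $s\in\{T_i,T_i^{-1}\}$ such that
$y=sxs$ is a dot on the other strand, and both dots on that strand
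arise in this way. From $sx=ys^{-1}$ and $s^{-1}=s\pm\delta(E_i-1)$ we
get, by induction on $k\ge1$,
\begin{equation}\label{slide}
sx^k=y^ks^{-1}\pm\delta\sum_{l=1}^{k-1}y^l(E_i-1)x^{k-l}.
\end{equation}

In the next two proofs, when $|i-j|=1$, we take $x$ as in \eqref{EPE}
and $s,y$ as in \eqref{slide}. We let $t=T_j^{\pm1}$ have the same
exponent as $s$. Thus $x\in Q_j$, and $y$ is a dot on the strand common
to $E_i$ and $E_j$. Part (a) below is a graded form of a fact found in
\cite{RX,WY1}.

\begin{Lemma}\label{two}
Let $1\le i<n$.
\begin{enumerate}
\item $E_iPE_i\subseteq Q_iE_i$.
\item $B_i=P+PT_i+PE_iP=P+T_iP+PE_iP$ and $E_iB_i=E_iP$. Moreover,
$PE_iP$ is an ideal of $B_i$.
\item $E_jB_iE_j\subseteq Q_jE_j$ if $|i-j|=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $i=1$, part (a) follows from \eqref{EP} and
Definition~\ref{rel}(g). Part (c) for $i$ implies part (a) for $i+1$.
So we assume (a) for a given $i$ and deduce (b) and (c).

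By \eqref{slide} with $k=1$, the space $G=P+PT_i+PE_iP$ is a
$P$-bimodule. It therefore contains $G^*=P+T_iP+PE_iP$, and so $G=G^*$.
Now (a) gives $E_iG=E_iP$. It follows that $GT_i\subseteq G$, so
$G=B_i$. Applying $*$ gives $B_iE_i=PE_i$, which completes (b).

Let $H=\{b\in B_i\mid E_jbE_j\in Q_jE_j\}$. This is a $Q_j$-bimodule.
It contains $1$ and $s^{\pm1}$ by Definition~\ref{rel}(a) and
Lemma~\ref{tangle}, and it contains $PE_iP$ by \eqref{EPE}. By
Lemma~\ref{tangle},
$$E_j\,sx^ks^{-1}E_j=E_jE_it^{-1}x^ktE_iE_j=E_j(E_ix^kE_i)E_j .$$
So $sx^ks^{-1}\in H$, and then $sx^ks\in H$ by \eqref{inv}. Modulo the
ideal $PE_iP$, formula \eqref{slide} gives
$$y^ks^{-1}\equiv sx^k\pm\delta\sum_{l=1}^{k-1}x^{k-l}y^l,\qquad
y^k\equiv sx^ks\pm\delta\sum_{l=1}^{k-1}x^{k-l}y^ls .$$
By induction on $k$ and \eqref{inv}, $H$ contains all $y^k$ and
$y^ks^{\pm1}$. By \eqref{EP} for $E_j$, it contains $P$ and $PT_i$. So
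$H=B_i$.
\end{proof}

\begin{Lemma}\label{three}
If $|i-j|=1$, then
$$E_jB_i=E_jP+E_jPT_i+E_jPT_iT_j,$$
and this space is stable under right multiplication by $T_j$.
\end{Lemma}

\begin{proof}
Call the right side $U$; it is a left $Q_j$-module. By Lemma~\ref{two},
both $E_jPT_j$ and $E_jPT_iE_j$ lie in $E_jP$. So the formula for
$T_j^2$ gives $UT_j\subseteq U$, and hence $Ut\subseteq U$.

By \eqref{EP}, $E_jPT_i\subseteq Q_jE_jT_iP$. Using Lemma~\ref{two} and
$E_jT_iT_j=E_jE_i$, we get
$$E_jPT_iT_j\subseteq Q_jE_jT_i(P+T_jP+PE_jP)\subseteq E_jB_i .$$
Thus $U\subseteq E_jB_i$.

For the converse, by Lemma~\ref{two}(b) and \eqref{EPE}, we need only
show that $E_jE_ix^k\in U$ for all $k\ge0$. We have
$E_jE_i=E_jT_iT_j\in U$. Hence $E_jPs^{-1}\subseteq U$, by \eqref{inv}
and \eqref{EPE}. For $k\ge1$, \eqref{slide} and \eqref{EPE} give
$$E_jE_ix^k=E_jsx^kt\in
\Big(E_jPs^{-1}+E_jP+\sum_{l=1}^{k-1}Q_jE_jE_ix^{k-l}\Big)t,$$
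and this lies in $U$ by induction on $k$.
\end{proof}

The first half of the next proof is the usual induction for towers of
BMW algebras, which goes back to \cite{BW}.

\begin{Prop}\label{one}
For $n\ge2$,
$$E_{n-1}A=E_{n-1}A_{n-1}=\sum_{w\in\Sym_n}A_{n-2}E_{n-1}PT_w .$$
For $n\ge3$, we also have $E_{n-1}AE_{n-1}=A_{n-2}E_{n-1}$.
\end{Prop}

\begin{proof}
For $n=2$ use Lemma~\ref{two}(b) and \eqref{EP}. Let $n\ge3$, and write
$E=E_{n-1}$ and $B=B_{n-2}$. By induction and $*$, the ideal of
$A_{n-1}$ generated by $E_{n-2}$ is $A_{n-2}E_{n-2}A_{n-2}$. It
contains $E_1,\dots,E_{n-2}$. Modulo this ideal, $T_i^2=1+\delta T_i$
and $T_iP_{n-1}\subseteq P_{n-1}T_i+P_{n-1}$ for $i\le n-2$. Therefore
\begin{equation}\label{hecke}
A_{n-1}=\sum_{w\in\Sym_{n-1}}P_{n-1}T_w+A_{n-2}E_{n-2}A_{n-2}.
\end{equation}
Each $w\in\Sym_{n-1}$ has a reduced expression with at most one
$s_{n-2}$, and the dots on strand $n-1$ commute with $A_{n-2}$. So
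$A_{n-1}\subseteq A_{n-2}BA_{n-2}$. Also $EB\subseteq EA_{n-1}$, since
the dots on strand $n$ are central in $B$ and can be moved to strand
$n-1$. Hence
$$EA_{n-1}=A_{n-2}\,EB\,A_{n-2}.$$
By Lemma~\ref{three} this space is stable under $T_{n-1}$. As $A_{n-1}$
and $T_{n-1}$ generate $A$, it equals $EA$. Lemma~\ref{two}(c) and
$EE_{n-2}E=E$ now give $EAE=A_{n-2}E$.

By \eqref{hecke} and the induction hypothesis for $E_{n-2}A_{n-2}$, we
have $EA\subseteq\sum_wA_{n-2}EBT_w$. Factor $w=vw'$ along
$\{n-2,n-1,n\}$. By Lemma~\ref{three},
$$EBT_w\subseteq EBT_{w'}
=EPT_{w'}+EPT_{s_{n-2}w'}+EPT_{s_{n-2}s_{n-1}w'}.$$
This proves the remaining equality.
\end{proof}

\begin{Prop}\label{sort}
Put $Y=A_mE^fP$. Then $E^fA=\sum_{d\in\Dfn}YT_d$.
\end{Prop}

\begin{proof}
We use induction on $f$, the case $f=0$ being trivial. By
Proposition~\ref{one} and \eqref{EP},
$E_{n-1}A=\sum A_{n-2}E_{n-1}x^kT_w$, where $x$ is a dot on strand $n$.
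Since $E_{n-1}x^k$ commutes with $A_{n-2}$, we need only those $w$
which are increasing on $\{1,\dots,n-2\}$. Write $E^f=E'E_{n-1}$ with
$E'=E_{n-3}\cdots E_{m+1}$. By induction,
$E'A_{n-2}=\sum_{v\in\Sym_{n-2}}A_mE'P_{n-2}T_v$. As $T_vT_w=T_{vw}$,
we obtain $E^fA=\sum_{w\in\Sym_n}YT_w$.

Order $\Sym_n$ lexicographically by the sequences $((1)w,\dots,(n)w)$.
It remains to show that $YT_w\subseteq\sum_{v<w}YT_v$ when
$w\notin\Dfn$.

Suppose that $(i)w>(i+1)w$, where $i<m$ or $i\in J$. Then
$T_w=T_iT_{s_iw}$ and $s_iw<w$, so it is enough that
$YT_i\subseteq Y$. For $i\in J$ this is Lemma~\ref{two}(b). For $i<m$
it holds because $A_m$ commutes with $E^f$ and with the dots on strands
greater than $m$.

Otherwise $(j)w>(j+2)w$ for some $j,j+2\in J$. We may write $E^f$ with
either $E_j$ or $E_{j+2}$ as its last factor. So by Lemma~\ref{three},
$YB_{j+1}=A_mE^fB_{j+1}$ is stable under $T_j$, $T_{j+1}$ and
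$T_{j+2}$, and it equals $Y+YT_{j+1}+YT_{j+1}T_{j+2}$. Factor $w=vw'$
along $\{j,\dots,j+3\}$. Then
$$YT_w\subseteq YB_{j+1}T_{w'}
=YT_{w'}+YT_{s_{j+1}w'}+YT_{s_{j+1}s_{j+2}w'}.$$
These three permutations agree with $w$ on $1,\dots,j-1$, and send $j$
to the least of $(j)w,\dots,(j+3)w$. So they are smaller than $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{span}]
A superscript $+$ will denote the part of positive degree. We claim
that
\begin{equation}\label{trunc}
x^{p+1}\in P_{i-1}^+A\quad\text{for each dot $x$ on strand $i$}.
\end{equation}
Since $r=2p+1$ and the $u_l$ are units, Definition~\ref{rel}(h)
expresses both $X_1^{p+1}$ and $X_1^{-p-1}$ in terms of the $X_1^k$
with $|k|\le p$. So $x^{p+1}\in zP$ when $i=1$. Assume \eqref{trunc}
for $i$. By \eqref{slide}, a dot $y=sxs$ on strand $i+1$ satisfies
$$y^{p+1}=sx^{p+1}s\mp\delta\sum_{l=1}^p
\big(y^lE_i\,x^{p+1-l}-x^{p+1-l}y^l\big)s .$$
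The first term lies in $P_{i-1}^+A$, because $s$ commutes with
$P_{i-1}$. The others lie in $P_i^+A$, because $y^lE_i\in P_i^+E_i$.
This proves the claim.

The space $L=E^fA$ is a graded left $A_m$-module, and $A_m^+L$ is a
right ideal of $A$. By \eqref{trunc}, $A_m^+L$ contains $E^fx^{p+1}$
for the dots $x$ on strand $m+1$. The same then holds on every strand
in $J$, since for $j,j+2\in J$ and $k\in\mathbb Z$ we have
$$E^fX_j^kE_{j+1}E_j=E^fX_{j+2}^kE_{j+1}E_j=E^fX_{j+2}^k .$$
By Proposition~\ref{sort} and \eqref{EP}, the $A_m$-module $L$ is
generated by the homogeneous elements
$z^{\sum_j|\kappa_j|}E^fX^\kappa T_d$ with $\kappa\in\mathbb Z^J$ and
$d\in\Dfn$. We have just shown that those with $\kappa\notin\Nrf$ lie
in $A_m^+L$. By induction on the degree, the others generate $L$. Now
put $z=1$.
\end{proof}

\begin{Defn}\label{basis}
Let $\Lambda_{r,n}^+$ be the set of pairs $(f,\lambda)$ with
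$0\le f\le\lfloor n/2\rfloor$ and $\lambda\in\Lambda_r^+(n-2f)$. Write
$(f,\lambda)\unrhd(g,\mu)$ if $f>g$, or if $f=g$ and $\lambda\unrhd\mu$.
For each $\lambda$ choose a lift $M_\lambda\in\B_{r,|\lambda|}$ of
$\fm_\lambda$, and put $M_{\fs\ft}=T_{d(\fs)}^*M_\lambda T_{d(\ft)}$.
Let $\mathscr C$ be the family of elements
$$C^{(f,\lambda)}_{(\fs,\rho,e)(\ft,\kappa,d)}
=T_e^*X^\rho E^fM_{\fs\ft}X^\kappa T_d\in\B_{r,n},$$
where $(f,\lambda)\in\Lambda_{r,n}^+$ and
$(\fs,\rho,e),(\ft,\kappa,d)\in\Std(\lambda)\times\Nrf\times\Dfn$.
\end{Defn}

The basis of \cite{RX} is obtained by taking \eqref{murphy} for
$M_\lambda$. We can now prove the main theorem.

\begin{Theorem}\label{main}
Let $r$ be odd. Let $R$ be a commutative ring in which
$q,\,q-q^{-1},u_1,\dots,u_r$ are units, and let $\Omega\cup\{\varrho\}$
be $\bu$-admissible.
\begin{enumerate}
\item For any lifts $M_\lambda$, the family $\mathscr C$ is an
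$R$-basis of $\B_{r,n}$. In particular $\B_{r,n}$ is free of rank
$r^n(2n-1)!!$.
\item For any lifts, $\mathscr C$ satisfies Definition~\ref{cell}(a),
and it satisfies Definition~\ref{cell}(b) modulo
$\B_{r,n}^{f+1}\subseteq\B_{r,n}^{\rhd(f,\lambda)}$.
\item The lifts can be chosen with $M_\lambda^*=M_\lambda$. Then
$\mathscr C$ is a cellular basis of $\B_{r,n}$ in the sense of
\cite{GL}.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem~\ref{span} and its image under $*$,
$$\B_{r,n}^f=\sum_{\rho,\kappa\in\Nrf,\ e,d\in\Dfn}
T_e^*X^\rho E^f\B'_{r,m}X^\kappa T_d .$$
If $m\ge2$ then $E^fE_{m-1}=E^{f+1}$. So for $h\in\B_{r,m}$, the class
of $E^fh$ modulo $\B_{r,n}^{f+1}$ depends only on the image of $h$ in
$\Hk_{r,m}$. By Theorem~\ref{DJM} and downward induction on $f$, the
ideal $\B_{r,n}^f$ is spanned by the members of $\mathscr C$ with
labels $(g,\mu)$, $g\ge f$. In particular $\mathscr C$ spans
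$\B_{r,n}$. The set $\Dfn$ indexes the choices of $f$ disjoint pairs in
$\{1,\dots,n\}$. Counting Brauer diagrams by their horizontal strands,
we find that $\mathscr C$ has
$$\sum_f\big(r^f|\Dfn|\big)^2\,r^{n-2f}(n-2f)!=r^n(2n-1)!!$$
members.

Fix the sign $\alpha$, and first take the ground ring to be
$R_0=\mathbb Z[q^{\pm1},\delta^{-1},u_1^{\pm1},\dots,u_r^{\pm1}]$, with
$q$ and the $u_i$ indeterminates. Suppose that there is a nontrivial
linear relation among the members of $\mathscr C$. After multiplying by
a power of $\delta$, its coefficients are Laurent polynomials. In the
indexing of section~4, the map $R_0\to F$ given by
Assumption~\ref{par} sends $q^k\prod_au_a^{k_a}$ to
$$\pm q^{k+k_0(N_0-1)}\prod_{a=1}^p
\zeta_a^{k_a-k_{-a}}q^{(k_a+k_{-a})N_a}.$$
Take $0\ll N_0\ll\dots\ll N_p$. Then the finitely many monomials which
occur in the coefficients have pairwise non-proportional images. So the
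relation stays nontrivial over $F$, and $\dim_F\B_{r,n}<r^n(2n-1)!!$.
This contradicts Theorem~\ref{lower}. Hence $\B_{r,n}$ is free of rank
$r^n(2n-1)!!$ over $R_0$, and by base change over $R$. A spanning
family of that size is a basis, which proves (a).

Let $a\in\B_{r,n}$. By Theorem~\ref{span},
$E^fX^\kappa T_d\,a=\sum h_{\kappa',d'}E^fX^{\kappa'}T_{d'}$, where the
elements $h_{\kappa',d'}\in\B'_{r,m}$ depend only on $\kappa,d,a$. Thus
$$C^{(f,\lambda)}_{(\fs,\rho,e)(\ft,\kappa,d)}\,a
=\sum_{\kappa',d'}T_e^*X^\rho E^f\,M_{\fs\ft}h_{\kappa',d'}\,
X^{\kappa'}T_{d'} .$$
Modulo $\B_{r,n}^{f+1}$ we may expand $M_{\fs\ft}h_{\kappa',d'}$ in
$\Hk_{r,m}$ by Theorem~\ref{DJM}. This gives Definition~\ref{cell}(a).
The involution sends our basis element to
$T_d^*X^\kappa E^fM_{\fs\ft}^*X^\rho T_e$, and $M_{\fs\ft}^*$ and
$M_{\ft\fs}$ both lift $\fm_{\ft\fs}$. This proves (b). It also shows
that Definition~\ref{cell}(b) holds exactly if all
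$M_\lambda^*=M_\lambda$.

For (c) it suffices to find such lifts over $R_0$. We vary an argument
which is given in \cite{GG} for rings in which $2$ is a unit. Let
$|\lambda|=k$, and suppose that $*$-fixed lifts have been chosen for
all smaller $r$-partitions. The kernel $\B_{r,k}^1$ of
$\B_{r,k}\to\Hk_{r,k}$ then has a basis permuted by $*$, namely the
members of $\mathscr C$ for $\B_{r,k}$ with $f\ge1$. Let $M$ be any
lift of $\fm_\lambda$. Since $\fm_\lambda^*=\fm_\lambda$, the element
$M-M^*$ lies in $\B_{r,k}^1$, and it changes sign under $*$. As $R_0$
has no $2$-torsion, it involves no $*$-fixed basis element. The other
basis elements occur in pairs with opposite coefficients. So
$M-M^*=b-b^*$ for some $b\in\B_{r,k}^1$, and we take $M_\lambda=M-b$.
\end{proof}

The change of lifts in (c) cannot be omitted. Take $n=2$, $r\ge3$ and
$\lambda^{(r-1)}=(2)$. The element $M$ given by \eqref{murphy} has
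$M-M^*=qu_r\delta(X_1^{-1}E_1-E_1X_1^{-1})$, which is nonzero by (a).

\section{Classification of the irreducible $\B_{r,n}(\bu)$-modules}

In this section $R$ is a field, and we use the cellular basis of
Theorem~\ref{main}(c). By \cite{GL}, the irreducible modules of a
cellular algebra $A$ are indexed by the labels $\lambda$ whose bilinear
form $\phi_\lambda$ is nonzero. This means that some product of two
basis elements with label $\lambda$ lies outside $A^{\rhd\lambda}$. For
the basis of Theorem~\ref{DJM}, these labels are the $\bu$-Kleshchev
multipartitions \cite{AM,A}. We recover the classification given in
\cite{RX}.

\begin{Theorem}
The irreducible $\B_{r,n}$-modules are indexed by the pairs
$(f,\lambda)\in\Lambda_{r,n}^+$ such that $\lambda$ is $\bu$-Kleshchev,
with one exception. If $n$ is even and $\omega_0=\dots=\omega_{r-1}=0$,
then $(n/2,\emptyset)$ is omitted.
\end{Theorem}

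\begin{proof}
The element $E^fM_\lambda$ is a basis element with label $(f,\lambda)$,
and the others with this label lie in the ideal it generates. So
$\phi_{f,\lambda}\ne0$ if and only if
$M_\lambda(E^f\B_{r,n}E^f)M_\lambda
\not\subseteq\B_{r,n}^{\rhd(f,\lambda)}$.

If $m=n-2f>0$, repeated use of Proposition~\ref{one} at $z=1$ gives
$E^f\B_{r,n}E^f=\B'_{r,m}E^f$. By Theorem~\ref{main}, the condition
becomes
$\fm_\lambda\Hk_{r,m}\fm_\lambda\not\subseteq\Hk_{r,m}^{\rhd\lambda}$,
that is, $\phi_\lambda\ne0$. If $m=0$, the last step is replaced by
$E_1\B'_{r,2}E_1=\sum_{a=0}^{r-1}RE_1X_1^aE_1$. Hence
$E^f\B_{r,n}E^f=\sum_{a=0}^{r-1}R\,\omega_aE^f$, which is nonzero
exactly when one of $\omega_0,\dots,\omega_{r-1}$ is nonzero.
\end{proof}

\end{document}
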